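\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\renewcommand{\arraystretch}{1.5}

\begin{document}
\title{Mahler measure of $K3$ hypersurfaces by constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short, self-contained proof of Bertin's
formulas for the Mahler measure of two families of $K3$ hypersurfaces, on
explicit regions which account for every value of the parametrization. The proof
rests on the fact that the derivative of a $q$-series has no constant term.

\section{Introduction}

For a nonzero Laurent polynomial $P$ in $n$ variables, the logarithmic Mahler
measure is the mean value
$$m(P)=\int_{[0,1]^n}\log|P(e^{2\pi is_1},\dots,e^{2\pi is_n})|\,ds_1\cdots ds_n .$$
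Rodriguez-Villegas \cite{RV} showed that along certain modular families of
elliptic curves it is an Eisenstein--Kronecker series. Bertin \cite{Be} obtained
formulas of the same kind for the $K3$ surfaces defined by
\begin{align*}
P_k&=X+\frac1X+Y+\frac1Y+Z+\frac1Z-k,\\
Q_k&=P_k+XY+\frac1{XY}+YZ+\frac1{YZ}+XYZ+\frac1{XYZ}.
\end{align*}
Her proof starts from the Picard--Fuchs equations of the two pencils and their
solution by modular forms, due to Peters and Stienstra \cite{PS} and to Verrill
\cite{V} (see also \cite{CCL}). She then identifies a form of weight $4$,
integrates it, and expands a sum of trilogarithms in a Fourier series. Fei
\cite{F} treats $23$ families along the same lines.

We prove her two theorems without these inputs. We use no geometry of surfaces,
compute no monodromy and solve no differential equation. One argument covers both
families, and no $q$-expansion is needed beyond its third term.

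Let $\HH$ be the upper half-plane, $q=e^{2\pi i\tau}$,
$\sigma_3(n)=\sum_{d\mid n}d^3$, and $\eta_d=\eta(d\tau)$, where
$\eta(\tau)=e^{\pi i\tau/12}\prod_{n\ge1}(1-q^n)$. The range of $\tau$ is left
implicit in \cite{Be}. It cannot be all of $\HH$ (see \S4.1): Rogers \cite{R}
quotes the formulas for small $|q|$, and Fei works in a fundamental domain
containing $i\infty$. We use the closed regions
\begin{align*}
\DD_P&=\{\tau\in\HH:\ |\tau-n-\tfrac12|^2\ge\tfrac1{12},\ \ |\tau-n|^2\ge\tfrac16
\ \text{ for all }n\in\mathbb Z\},\\
\DD_Q&=\{\tau\in\HH:\ |\tau-n-\tfrac12|^2\ge\tfrac1{12},\ \ |\tau-n\pm\tfrac16|\ge\tfrac16
\ \text{ for all }n\in\mathbb Z\}.
\end{align*}

\begin{theo}\label{th1}
1) For $\tau\in\DD_P$, $t=\bigl(\frac{\eta_1\eta_6}{\eta_2\eta_3}\bigr)^6$ and
$k=t+\frac1t$, we have
$$m(P_k)=\Re\Bigl\{-\pi i\tau+\sum_{n\ge1}\sigma_3(n)\Bigl(\frac{4q^n}{n}
-\frac{16q^{2n}}{2n}+\frac{36q^{3n}}{3n}-\frac{144q^{6n}}{6n}\Bigr)\Bigr\}.$$

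2) For $\tau\in\DD_Q$,
$t=\frac{\eta_2^{12}\eta_3^4\eta_{12}^8}{\eta_1^4\eta_4^8\eta_6^{12}}$ and
$k=-(t+\frac1t)-2$, we have
$$m(Q_k)=\Re\Bigl\{-2\pi i\tau+\sum_{n\ge1}\sigma_3(n)\Bigl(-\frac{2q^n}{n}
+\frac{32q^{2n}}{2n}+\frac{18q^{3n}}{3n}-\frac{288q^{6n}}{6n}\Bigr)\Bigr\}.$$

In each case $k$ takes on the given region all the values that it takes on $\HH$.
These form $\mathbb C$ in 1) and $\mathbb C\setminus\{-4\}$ in 2).
\end{theo}

\begin{theo}\label{th2}
Put
$$S(\tau)=\sum_{(l,\kappa)\in\mathbb Z^2\setminus\{0\}}
\Bigl(2\Re\frac1{(l\tau+\kappa)^3(l\bar\tau+\kappa)}
+\frac1{(l\tau+\kappa)^2(l\bar\tau+\kappa)^2}\Bigr).$$
For $\tau$ and $k$ as in the two parts of Theorem \ref{th1},
\begin{align*}
1)\quad m(P_k)&=\frac{\Im\tau}{8\pi^3}\bigl(-4S(\tau)+16S(2\tau)-36S(3\tau)+144S(6\tau)\bigr),\\
2)\quad m(Q_k)&=\frac{\Im\tau}{8\pi^3}\bigl(2S(\tau)-32S(2\tau)-18S(3\tau)+288S(6\tau)\bigr).
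\end{align*}
\end{theo}

Here is the idea. Theorem \ref{th1} amounts to saying that, for every $n$, the
constant term of a Laurent polynomial $\Lambda^n$ equals that of a $q$-series
$Eh^n$, where $E$ is an Eisenstein series and $h$ a Hauptmodul. The first sequence
obeys an elementary three-term recurrence. So does the second, because the
corresponding combination of $Eh^{n+1}$, $Eh^n$ and $Eh^{n-1}$ is the third
derivative of a form of weight $-2$.

This last identity, (\ref{key}) below, is an adjoint form of the Picard--Fuchs
equation, and its advantage is that its coefficients can be read off from leading
terms. That modular forms satisfy linear differential equations, and the link with
Bol's identity, are classical; see \cite[\S5.4]{Za}. The passage from constant
terms to the measure is that of \cite{RV}. Other borrowed steps are credited where
they occur. The last section returns to the range of $\tau$ and recovers the
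parametrizations of \cite{PS} and \cite{V}.

\section{Some reminders on modular forms}

For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in
SL_2(\mathbb R)$ and $f$ of even weight $w$, write
$f|\gamma=(c\tau+d)^{-w}f(\gamma\tau)$. Let $\theta=q\,d/dq$. For any holomorphic
$f$, the chain rule gives $\theta(f|\gamma)=(\theta f)|\gamma$ in weights $0$ and
$2$, and Bol's identity \cite{Bol} states that
\begin{equation}\label{bol}
\theta^3(f|\gamma)=(\theta^3f)|\gamma\qquad\text{in weights $-2$ and $4$.}
\end{equation}
We use the maps $T\tau=\tau+1$, $H\tau=\tau+\frac12$, $W_N\tau=-1/(N\tau)$ and
$$V=HW_{12}H^{-1}:\ \tau\mapsto\frac{3\tau-2}{6\tau-3},\qquad
U=W_{12}H^{-1}W_{12}:\ \tau\mapsto\frac{\tau}{6\tau+1}.$$
Here $T,U\in\Gamma_0(6)$, while $V$ and $W_6$ are Atkin--Lehner involutions of
level $6$. Let $E_4=1+240\sum\sigma_3(n)q^n$. The forms $e_d=d^2E_4(d\tau)$,
$d\mid6$, have weight $4$ on $\Gamma_0(6)$, and the involutions permute them:
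\begin{equation}\label{al}
V:\ e_1\leftrightarrow e_3,\ e_2\leftrightarrow e_6,\qquad
W_6:\ e_1\leftrightarrow e_6,\ e_2\leftrightarrow e_3.
\end{equation}
For $f=\prod_{d\mid N}\eta_d^{r_d}$ of even weight $w=\frac12\sum r_d$, the
formula $\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$ gives
\begin{equation}\label{fricke}
f|W_N=(-1)^{w/2}\prod_{d\mid N}(\sqrt N/d)^{r_d/2}\,\eta_{N/d}^{r_d}.
\end{equation}
In particular $f|W_N=(-1)^{w/2}f$ if $r_d=r_{N/d}$ for all $d$. Finally $H$
changes $q$ into $-q$. So it replaces $\eta_d$ by $\eta_{2d}^3/(\eta_d\eta_{4d})$
for odd $d$, and multiplies a quotient with leading term $q^s$ by $e^{\pi is}$.

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{th1}}
We treat the two cases together, with $t$ and $k$ as in the statement and with the
following notation.
$$\begin{array}{c|c|c}
 &\text{case }P&\text{case }Q\\ \hline
\Gamma,\ \DD&\langle T,V,W_6\rangle,\ \DD_P&\langle T,V,U\rangle,\ \DD_Q\\
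\Lambda,\ h,\ \nu&P_0^2,\ \ k^2,\ \ \frac12&Q_{-4},\ \ k+4,\ \ 1\\
G&\eta_1\eta_2\eta_3\eta_6&\eta_2^4\eta_6^4/(\eta_1^2\eta_3^2)\\
g&k/G&-1/G\\
E&\frac1{30}(-e_1+e_2-e_3+e_6)&\frac1{120}(e_1-4e_2-e_3+4e_6)\\
c_1,c_2,c_3,c_6&4,\,-16,\,36,\,-144&-2,\,32,\,18,\,-288
\end{array}$$
The functions $h,G,g,E$ are holomorphic on $\HH$, and we give them the weights
$0,2,-2,4$. From $t=q^{1/2}(1-6q+15q^2+\cdots)$, respectively
$t=q(1+4q+2q^2+\cdots)$, we get
\begin{equation}\label{exp}
\begin{array}{lll}
P:&h=q^{-1}(1+14q+79q^2+\cdots),&E=1-8q-40q^2+\cdots,\\
Q:&h=-q^{-1}(1-6q+15q^2+\cdots),&E=1+2q-14q^2+\cdots.
\end{array}
\end{equation}
We abbreviate this as $h=\epsilon q^{-1}(1+aq+\cdots)$ and $E=1+bq+\cdots$. The
leading term of $g$ is also $\epsilon q^{-1}$.

Changing the signs of $X,Y,Z$ shows that $m(P_k)=m(P_{-k})$. So the formula to be
proved is, in both cases,
\begin{equation}\label{goal}
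\nu\,m(\Lambda-h)=\Phi(\tau):=\Re\Bigl\{-2\pi i\nu\tau
+\sum_{d\mid6}c_d\sum_{n\ge1}\sigma_3(n)\frac{q^{dn}}{dn}\Bigr\}.
\end{equation}
Since $\sum c_dE_4(d\tau)=-240\nu E$, the function $\Phi$ is the real part of a
primitive of $-\nu E\,dq/q$.

\medskip\noindent
{\bf 1) The modular curve.} The following facts are standard (compare \cite{CN}),
and we check them directly.

\begin{lemma}\label{curve}
The function $h$ is $\Gamma$-invariant, and $g$ and $E$ transform under $\Gamma$
with the same character $\chi:\Gamma\to\{\pm1\}$. The cusps of $\Gamma$ are
$\infty$ and, in case $Q$ only, $0$. At the latter, $g$ is holomorphic and $h$ and
$E$ vanish. Finally, $h$ is an isomorphism from the compactification of
$\Gamma\backslash\HH$ onto $\mathbb P^1$.
\end{lemma}

\begin{proof}
In case $P$ we have
$$t|H=i\Bigl(\frac{\eta_2^2\eta_3\eta_{12}}{\eta_1\eta_4\eta_6^2}\Bigr)^6,\qquad
G|H=\frac{i\,\eta_2^4\eta_6^4}{\eta_1\eta_3\eta_4\eta_{12}}.$$
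By (\ref{fricke}), the maps $T,V,W_6$ therefore send $t$ to $-t,-1/t,t$, and each
sends $G$ to $-G$. They fix $h$ and multiply $g$ by $1,1,-1$. By (\ref{al}) they
multiply $E$ by the same signs.

In case $Q$, put $\rho=\eta_1^2\eta_4/\eta_2^3=1+O(q)$, so that $\rho|H=1/\rho$.
We have
\begin{gather*}
t|H=-\Bigl(\frac{\eta_1\eta_{12}}{\eta_3\eta_4}\Bigr)^4,\qquad
G|H=-\Bigl(\frac{\eta_1\eta_3\eta_4\eta_{12}}{\eta_2\eta_6}\Bigr)^2,\\
t|W_{12}=\frac{\rho(\tau)^4}{\rho(3\tau)^4},\qquad
G|W_{12}=-\frac{\eta_2^4\eta_6^4}{4\,\eta_4^2\eta_{12}^2}.
\end{gather*}
Hence $T,V,U$ send $t$ to $t,t,1/t$ and $G$ to $G,-G,G$. They fix $h$ and multiply
$g$ by $1,-1,1$, and by (\ref{al}) the same holds for $E$. The second line gives
$h|W_{12}=O(q)$ and $g|W_{12}=4+O(q)$. The constant term of $120E|W_6$ is
$36-36-4+4=0$.

In both cases $\Gamma$ lies in the Atkin--Lehner extension of $\Gamma_0(6)$. So it
is discrete, $q$ is a local parameter at $\infty$, and each orbit has a point of
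largest imaginary part. That point lies in $\DD$, because $V$, $W_6$ and
$U^{\pm1}$ increase the imaginary part in the discs
$|\tau-\frac12|^2<\frac1{12}$, $|\tau|^2<\frac16$ and $|6\tau\pm1|<1$
respectively. Modulo $T$, the region $\DD$ is compact apart from the stated cusps.
Adding these to $\Gamma\backslash\HH$ thus gives a compact Riemann surface. On it
$h$ has a single pole, which is simple.
\end{proof}

It follows that $h(\DD)=h(\HH)$ is $\mathbb C$ in case $P$ and
$\mathbb C\setminus\{0\}$ in case $Q$. As $k|T=-k$ in case $P$, this proves the
last assertion of the theorem.

\medskip\noindent
{\bf 2) Constant terms on the torus.} Let $\mu_n$ be the constant term of
$\Lambda^n$. We claim that
\begin{equation}\label{rec}
(n+1)^3\mu_{n+1}-B_n\mu_n+C_n\mu_{n-1}=0\qquad(n\ge1),
\end{equation}
with the following data.
$$\begin{array}{c|c|c|c}
 &B_n&C_n&\mu_0,\mu_1,\mu_2\\ \hline
P&2(2n+1)(10n^2+10n+3)&36n(4n^2-1)&1,\ 6,\ 90\\
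Q&2(2n+1)(5n^2+5n+2)&64n^3&1,\ 4,\ 28
\end{array}$$
These recurrences are well known, and we derive them by the method of \cite{BS}.
Let $f=\sum x^n/n!^2$ and $f^N=\sum u_nx^n$, with $N=3$ in case $P$ and $N=4$ in
case $Q$. On the torus $Q_{-4}=|1+X+XY+XYZ|^2$. The multinomial theorem therefore
gives $\mu_n=(2n)!\,u_n$ in case $P$ and $\mu_n=n!^2u_n$ in case $Q$, and with it
the initial values.

Let $\delta=x\,d/dx$. Put $w_j=\frac{N!}{(N-j)!}f^{N-j}(\delta f)^j$ for
$0\le j\le N$, and $w_{-1}=w_{N+1}=0$. Since $\delta^2f=xf$,
$$w_{j+1}=\delta w_j-j(N+1-j)\,x\,w_{j-1}\qquad(0\le j\le N).$$
For $N=3$, the coefficients of $x^n$ in $w_2,w_3,w_4$ are thus
\begin{gather*}
n^2u_n-3u_{n-1},\qquad n^3u_n-(7n-4)u_{n-1},\\
n^4u_n-(10n^2-10n+3)u_{n-1}+9u_{n-2}=0.
\end{gather*}
For $N=4$, those in $w_2,\dots,w_5$ are
\begin{gather*}
n^2u_n-4u_{n-1},\qquad n^3u_n-(10n-6)u_{n-1},\\
n^4u_n-(16n^2-18n+6)u_{n-1}+24u_{n-2},\\
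n^5u_n-(20n^3-30n^2+18n-4)u_{n-1}+64(n-1)u_{n-2}=0.
\end{gather*}
Replace $n$ by $n+1$ in the two equations, and multiply them by $2\,(2n+1)!$ and
by $n!^2$ respectively. This gives (\ref{rec}).

\medskip\noindent
{\bf 3) Constant terms of $q$-series.} This is the main step.

\begin{lemma}\label{ct}
For every $n\ge0$, the constant term $M_n$ of $Eh^n$ equals $\mu_n$.
\end{lemma}

\begin{proof}
Let $F$ be holomorphic on $\HH$, of weight $4$ and character $\chi$, with a pole
of order at most $j$ at $\infty$, and vanishing at the cusp $0$ in case $Q$. Since
$\chi^2=1$, the differential $gF\,dq/q$ is $\Gamma$-invariant. By Lemma
\ref{curve} it descends to a differential on $\mathbb P^1$ whose only pole is at
$h=\infty$, of order at most $j+2$. Hence $gF=-p(h)\,\theta h$ for a polynomial
$p$ of degree at most $j$.

For $F=E$ the polynomial is constant, and the leading terms give
\begin{equation}\label{gE}
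gE=-\theta h .
\end{equation}
Now let $n\ge1$ and $F=-\theta^3(gh^n)$. By (\ref{bol}), $F$ has weight $4$ and
character $\chi$. It vanishes at the cusp $0$ because $\theta$ kills constants. So
there is a polynomial $p_n$ of degree at most $n+1$ with
\begin{equation}\label{pn}
p_n(h)=\frac{g\,\theta^3(gh^n)}{\theta h}=-\frac{\theta^3(gh^n)}{E}.
\end{equation}
We determine it from its behaviour at $h=0$ and at $h=\infty$.

In case $P$, let $\tau$ tend to a zero $\tau_0$ of $k$. Then $k/\theta k\to0$, and
Leibniz's rule gives
$$\frac{p_n(h)}{h^{n-1}}=\frac{\theta^3(k^{2n+1}/G)}{2G\,k^{2n-2}\,\theta k}
=n(4n^2-1)\Bigl(\frac{\theta k}{G}\Bigr)^2+O\Bigl(\frac k{\theta k}\Bigr).$$
In case $Q$, by (\ref{bol}) the first equality in (\ref{pn}) still holds with $g$
and $h$ replaced by $g|W_{12}=4+O(q)$ and $h|W_{12}$. If the latter has order
$s\ge1$ in $q$, we find $p_n(h)/h^{n-1}\to16s^2n^3$ as $q\to0$. In both cases,
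then, $p_n$ is divisible by $h^{n-1}$, and its coefficient of $h^{n-1}$ is
$\lambda C_n$ with $\lambda$ independent of $n$.

At infinity, (\ref{gE}) gives $g=\epsilon q^{-1}(1-bq+\cdots)$, so that
\begin{align*}
-\theta^3(gh^n)&=(\epsilon/q)^{n+1}\bigl((n+1)^3+n^3(na-b)q+\cdots\bigr),\\
Eh^{n+1}&=(\epsilon/q)^{n+1}\bigl(1+((n+1)a+b)q+\cdots\bigr).
\end{align*}
Thus $p_n$ has leading coefficient $(n+1)^3$, and its coefficient of $h^n$ is
\begin{multline*}
\epsilon\bigl(n^3(na-b)-(n+1)^3((n+1)a+b)\bigr)\\
=-\epsilon(2n+1)\bigl(a(2n^2+2n+1)+b(n^2+n+1)\bigr).
\end{multline*}
For $(\epsilon,a,b)=(1,14,-8)$ and $(-1,-6,2)$ this is $-B_n$. We have shown that
\begin{equation}\label{key}
-\theta^3(gh^n)=E\,\bigl((n+1)^3h^{n+1}-B_nh^n+\lambda C_nh^{n-1}\bigr).
\end{equation}
The left side has no constant term, so
$$(n+1)^3M_{n+1}-B_nM_n+\lambda C_nM_{n-1}=0\qquad(n\ge1).$$
By (\ref{exp}), the numbers $M_0,M_1,M_2$ are $1,6,90$ in case $P$ and $1,4,28$ in
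case $Q$. They agree with $\mu_0,\mu_1,\mu_2$, so comparison with (\ref{rec}) at
$n=1$ gives $\lambda=1$. The lemma follows by induction.
\end{proof}

\noindent
{\bf 4) The measure.} Near $q=0$ use the coordinate $z=1/h$. By Lemma \ref{ct} the
residue of $z^{-n}E\,dq/q$ is $\mu_n$, that is,
\begin{equation}\label{diff}
E\,\frac{dq}q=\sum_{n\ge0}\mu_nz^n\,\frac{dz}z .
\end{equation}
Integrating, we obtain for large $\Im\tau$
$$\Phi(\tau)=\nu\Bigl(\log|h|-\Re\sum_{n\ge1}\frac{\mu_n}{nh^n}\Bigr)
=\nu\,m(\Lambda-h).$$
There is no constant of integration, since both sides of the first equality are
$-\nu\log|q|+o(1)$. The second equality comes from expanding $\log(1-\Lambda/h)$
on the torus.

It remains to extend (\ref{goal}) to $\DD$. The polynomial $\Lambda$ is real on
the torus and $h(-\bar\tau)=\overline{h(\tau)}$, so both sides are invariant under
$T$ and under $\tau\mapsto-\bar\tau$. It is enough to treat
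$R=\{\tau\in\DD:0\le\Re\tau\le\frac12\}$.

On the boundary of $R$, the point $-\bar\tau$ is $\Gamma$-equivalent to $\tau$.
Indeed it equals $\tau$ or $T^{-1}\tau$ on the vertical sides, $T^{-1}V\tau$ on
the arc centred at $\frac12$, and $W_6\tau$ (case $P$) or $U^{-1}\tau$ (case $Q$)
on the other arc. So the harmonic function $\epsilon\Im h$ vanishes on the
boundary. It tends to $0$ at the cusp $0$, and at infinity it is
$\Im q^{-1}+o(1)$, with $\Im q^{-1}\le0$ on $R$. By the maximum principle it is
negative inside $R$. Hence $\Lambda-h$ has no zero on the torus there. Both sides
of (\ref{goal}) are then harmonic on the connected interior of $R$, and so they
agree on it.

They agree on the boundary because $m(P_k)$ and $m(Q_k)$ are continuous in $k$. To
see this, integrate first in $Z$, as in \cite[\S2.1]{Zh}. The coefficient $A$ of
$Z$ is $1$ or $1+Y+XY$. Where $A\ne0$, Jensen's formula shows that the inner
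integral is continuous in $k$ and at least $\log|A|$, which is integrable. It is
also bounded above for bounded $k$, so dominated convergence applies. \qed

\subsection{Proof of Theorem \ref{th2}}
Let $y=\Im\tau$. We sum the absolutely convergent series $S(\tau)$ row by row
(compare \cite[\S2.4]{Zh}). The row $l=0$ gives $6\zeta(4)=\pi^4/15$, and the rows
$l$ and $-l$ have the same sum. For $w=l\tau+\kappa$ with $l\ge1$, factoring
$\bar w^3-w^3$ gives the identity, also used in \cite{Be},
$$2\Re\frac1{w^3\bar w}+\frac1{w^2\bar w^2}=-\frac1{ly}\Im\frac1{w^3}.$$
Lipschitz's formula, which is the second derivative of the partial fraction
expansion of the cotangent, reads
$\sum_{\kappa}(l\tau+\kappa)^{-3}=4\pi^3i\sum_{r\ge1}r^2q^{lr}$. Hence
$$S(\tau)=\frac{\pi^4}{15}-\frac{8\pi^3}{y}\Re\sum_{l,r\ge1}\frac{r^2}{l}q^{lr}
=\frac{\pi^4}{15}-\frac{8\pi^3}{y}\Re\sum_{n\ge1}\sigma_3(n)\frac{q^n}{n}.$$
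Apply this to $d\tau$ for $d\mid6$. Since $\sum c_d=-240\nu$,
$$-\frac y{8\pi^3}\sum_{d\mid6}c_dS(d\tau)
=2\pi\nu y+\Re\sum_{d\mid6}c_d\sum_{n\ge1}\sigma_3(n)\frac{q^{dn}}{dn}=\Phi(\tau),$$
and the result follows from Theorem \ref{th1}. \qed

\section{Some applications}

\subsection{The range of $\tau$}
The evaluations by $L$-series in \cite[\S4.2]{Be} use Theorem \ref{th2} at the
points
$$\frac i{\sqrt6},\quad\frac{-2+\sqrt{-2}}6,\quad\frac{-3+\sqrt{-15}}{12},\quad
\frac{-3+\sqrt{-3}}6$$
for the first family, and
$$\frac{3+\sqrt{-3}}6,\quad\frac{3+\sqrt{-3}}{12},\quad\frac{\sqrt{-3}}6,\quad
\frac{\sqrt{-3}}3$$
for the second. The first four lie on the boundary of $\DD_P$, the next two on the
boundary of $\DD_Q$, and the last two inside $\DD_Q$. All are covered by our
statements, including those at which the polynomial vanishes on the torus.

Some restriction on $\tau$ is necessary. In case $P$ the relation $E|W_6=-E$ gives
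$\frac d{dy}\Phi(iy)=\pi E(iy)\sim-\pi/(36y^4)$ as $y\to0$, so
$\Phi(iy)\sim\pi/(108y^3)$. But $k|W_6=k$, so the measure at $\tau=iy$ is
$\Phi(i/(6y))\sim\pi/(6y)$.

\subsection{The periods}
By (\ref{gE}) and (\ref{diff}), $\sum_{n\ge0}\mu_nh^{-n-1}=1/g$ for large
$\Im\tau$. In the two cases this reads
$$\sum_{n\ge0}\frac{\mu_n}{k^{2n+1}}=\eta_1\eta_2\eta_3\eta_6,\qquad
\sum_{n\ge0}\frac{\mu_n}{(k+4)^{n+1}}=-\frac{\eta_2^4\eta_6^4}{\eta_1^2\eta_3^2}.$$
These are the parametrizations of the periods that \cite{Be} takes from \cite{PS}
and \cite{V}. Here they are consequences of the proof.

\end{document}
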